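\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\nrm}[1]{\Vert #1\Vert}

\begin{document}
\title{Singularity Formation Caused by Fast Rotation\\ for the $3D$ Euler Equations in a Container}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unforced $3D$ Euler equations with Coriolis force in a bounded solid of revolution with a sharp rim pointing along the axis. Fix any smooth axi-symmetric initial velocity outside a certain hyperplane. We prove that, as the rotation speed $\Omega$ tends to infinity, the solution becomes singular at a time comparable to $\Omega^{-1}\log\Omega$. Hence the lifespan, which is bounded below uniformly in $\Omega$ on $\R^3$ and $\mathbb T^3$, can tend to zero in a container. We also give smooth data whose solution is global for $\Omega=0$ and blows up for every $\Omega>0$. The proof uses a closed ODE on the rim, for which rigid rotation is a saddle point.
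\end{abstract}

\tableofcontents

\section{Introduction}

Rotation is one of the basic stabilizing mechanisms for an ideal fluid. In the whole space, and in several bounded geometries, a given smooth velocity field evolves without singularities for as long as one wishes once the fluid rotates fast enough. Much less is known when the walls are oblique to the axis, where even a time of existence independent of the rotation speed is not provided by the usual theory. In this paper we show that no such time exists in general: there are containers in which fast rotation forces almost immediate blow-up.

\subsection{The Rotating Euler Equations}

In a frame rotating about the $z$-axis with speed $\Omega\ge0$, an ideal fluid filling $V\subset\R^3$ obeys
\begin{equation}\label{EC}
\p_tu+u\cdot\nabla u+2\Omega e_z\times u+\nabla p=0,\qquad \dv u=0,\qquad u\cdot n|_{\p V}=0 .
\end{equation}
We write $\omega=\curl u$ and let $T_\Omega(u_0)$ be the lifespan of the strong solution with datum $u_0$. The Coriolis force does no work, so $\nrm{u(t)}_{L^2}$ is conserved. On $\R^3$ or $\mathbb T^3$ it drops out of every $H^s$ energy estimate as well, and therefore $T_\Omega(u_0)\ge c/\nrm{u_0}_{H^3}$ for all $\Omega$. In a container this argument fails, since the Leray projection no longer commutes with derivatives. This leaves the following question.

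\medskip
\noindent{\bf Uniform Lifespan Problem:} \emph{Let $V$ be a bounded container in which \eqref{EC} is locally well-posed, and let $u_0$ be smooth and independent of $\Omega$. Is $\liminf_{\Omega\to\infty}T_\Omega(u_0)>0$? Does $T_\Omega(u_0)$ tend to infinity?}
\medskip

\noindent We answer both questions in the negative, and we find the exact order of $T_\Omega(u_0)$. The container may be simply connected, smooth except along one circle, and as close to a ball as one likes in the Hausdorff distance.

\subsection{Previous Works}

\subsubsection{Long-time existence under fast rotation}
On $\R^3$, inertial waves disperse and $T_\Omega(u_0)\to\infty$ for sufficiently regular data; see Dutrifoy \cite{Du} and Koh, Lee and Takada \cite{KLT}. Guo, Pausader and Widmayer \cite{GPW} proved that small, localized, axi-symmetric data give global solutions. Long-time existence by averaging was obtained in non-resonant periodic boxes by Babin, Mahalov and Nicolaenko \cite{BMN}, and in straight cylinders by Mahalov, Nicolaenko, Bardos and Golse \cite{MNBG}. The book \cite{CDGG} describes the general theory. For the inviscid primitive equations, Ibrahim, Lin and Titi \cite{ILT} showed that blow-up occurs at any rotation speed, using data which grow with $\Omega$.

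\subsubsection{Focusing of linear waves}
Inertial and internal waves can be focused by oblique walls. For wedges and cones this goes back to Wunsch \cite{Wu} and Greenspan \cite{Gr}. Troitskaya \cite{Tr} studied inertial waves in basins with a sloping side. Wave attractors are analyzed in \cite{CS,DWZ}, and by Li \cite{Li} in domains with corners. All of these works concern the linearized equations.

\subsubsection{Singularity formation}
Elgindi and Jeong proved blow-up in corner domains for the Boussinesq system \cite{EJB}, for axi-symmetric Euler flows near a circular edge \cite{EJA}, and for smooth data in a trihedral cone \cite{EJO}. These are the works closest to ours. We take from them the fact that the dynamics at an acute corner closes on itself, and that for smooth data it reduces to an ODE \cite{EJB,EJO}. For singularities away from corners, see Elgindi \cite{E}, Chen and Hou \cite{CH}, and the recent constructions \cite{OAI,ABC,Zh}.

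Speeding up any one singular solution in time produces short lifespans, but the data must then grow in proportion. In the problem above $u_0$ is fixed. In other words, the flow is a vanishingly small relative perturbation of rigid rotation, which is stable in $L^2$ for all time. The new point of this paper is that rigid rotation is exponentially unstable for the corner dynamics when the edge has the right orientation.

\subsection{Containers with a Rim}

We use cylindrical coordinates $(r,\theta,z)$ and write points of the meridian half-plane in the order $(z,r)$.

\begin{definition}\label{def}
A bounded domain $V\subset\R^3$, invariant under rotations about the $z$-axis, is \emph{admissible} if:
\begin{enumerate}
\item Its meridian section $D\subset\{r>0\}$ is simply connected.
\item $V$ is a $C^\infty$ domain except along finitely many circles off the axis, called \emph{rims}.
\item Near the point $P=(Z,R)$ representing a rim, $D=\{\ell_+>0,\ \ell_->0\}$. Here $\ell_\pm$ are smooth, vanish at $P$, have unit gradients at $P$, and satisfy $\nabla\ell_+\cdot\nabla\ell_-(P)=-\cos\vt$ with $0<\vt<\pi/2$.
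\end{enumerate}
\end{definition}

Thus $\vt$ is the interior angle at $P$. Let $\tau_\pm$ be the unit tangents to the two sides leaving $P$, labelled so that $\det(\tau_-,\tau_+)=\sin\vt$, and put $n_\pm=\tau_\pm\cdot e_r$. We call the rim \emph{axial} if $n_+n_-<0$. This means that the tangent sector at $P$ contains $e_z$ or $-e_z$ in its interior. For an axial rim we set
\begin{equation}\label{sigma}
\sigma=2\Big(\frac{-n_+n_-}{\cos\vt}\Big)^{1/2}.
\end{equation}

One example is a ball carrying an arbitrarily small circular ridge which points in the direction $e_z$ and has a rounded foot. Another is a solid torus whose section is any acute triangle with no side parallel to the axis. Its vertex of intermediate radius is an axial rim.

\subsection{Main Results}

Fix an admissible $V$ and $\alpha\in(0,1)$ such that $(2+\alpha)\vt<\pi$ at every rim. Let $X$ be the space of axi-symmetric, divergence-free fields in $C^{1,\alpha}(\overline V)$ which are tangent to the smooth part of $\p V$, with the $C^{1,\alpha}$ norm. Constants depend only on $V$ and $\alpha$ unless stated otherwise. We first record that the problem is well-posed.

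\begin{mainthm}[Local well-posedness]\label{A}
Let $\Omega\ge0$ and $u_0\in X$. There are $T_\Omega=T_\Omega(u_0)\in(0,\infty]$ and a solution of \eqref{EC} such that, for all $T<T_\Omega$,
\[
u\in C([0,T];C^1(\overline V))\cap L^\infty(0,T;X),\qquad \p_tu,\ \nabla p\in C([0,T];L^2).
\]
It is unique among solutions in $L^\infty_tW^{1,\infty}_x$, axi-symmetric or not. If $T_\Omega<\infty$, then $\int_0^{T_\Omega}\nrm{\nabla u}_{L^\infty}dt=\infty$. If $0<\nrm{u_0}_X<\Omega$, then
\begin{equation}\label{lower}
T_\Omega(u_0)\ge\frac1{C\Omega}\log\frac{\Omega}{\nrm{u_0}_X}.
\end{equation}
\end{mainthm}

The bound \eqref{lower} makes no use of the skew-symmetry of the Coriolis term beyond the energy level. Our main theorem says that its order is nevertheless optimal.

\begin{mainthm}[Singularity formation by rotation]\label{B}
Suppose that $V$ has an axial rim at $P=(Z,R)$. Let $u_0\in X$ and $\omega_0=\curl u_0$.
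\begin{enumerate}
\item[(i)] If $\sigma\omega_0^\theta(P)\ne2\omega_0^r(P)$, then
\[
\frac1C\le\liminf_{\Omega\to\infty}\frac{\Omega\,T_\Omega(u_0)}{\log\Omega}\le\limsup_{\Omega\to\infty}\frac{\Omega\,T_\Omega(u_0)}{\log\Omega}\le\frac1\sigma .
\]
\item[(ii)] Let $\Omega\ge0$ and suppose that $u_0^\theta=f(r)$ depends only on $r$. Put $\overline\Gamma(r)=\Omega r^2+rf(r)$. If $(\overline\Gamma^2)'(R)>0$ and $\omega_0^\theta(P)\neq0$, then, with $\kappa=(R^{-3}(\overline\Gamma^2)'(R))^{1/2}$,
\[
T_\Omega(u_0)\le\frac2{\sigma\kappa}\Big[8+\log\Big(2+\frac{\sigma\kappa\cot\vt}{|\omega_0^\theta(P)|}\Big)\Big].
\]
\item[(iii)] There is $c_0>0$ such that, for each $\Omega>0$, the data in the ball $\{\nrm{u_0}_X<c_0\Omega\}$ with $T_\Omega(u_0)=\infty$ lie in a relatively closed, nowhere dense subset of that ball.
\end{enumerate}
\end{mainthm}

The rim does not by itself cause these singularities, as the next theorem shows.

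\begin{mainthm}[Global regularity without rotation]\label{C}
If $u_0\in X\cap C^\infty(\overline V)$ and $u_0^\theta\equiv0$, then $T_0(u_0)=\infty$.
\end{mainthm}

\begin{corollary}\label{cor}
If $V$ has an axial rim, there is $w\in X\cap C^\infty(\overline V)$ with the following properties.
\begin{enumerate}
\item[(a)] $T_0(w)=\infty$, while $T_\Omega(w)<\infty$ for every $\Omega>0$, and $T_\Omega(w)$ is comparable to $\Omega^{-1}\log\Omega$ as $\Omega\to\infty$.
\item[(b)] Let $f(r)e_\theta\in X$. If $0<\epsilon_\Omega\le1$ and $\log(1/\epsilon_\Omega)=o(\Omega)$, then $T_\Omega(fe_\theta+\epsilon_\Omega w)\to0$ as $\Omega\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Some comments on these statements follow.
\begin{itemize}
\item The field $f(r)e_\theta$ is a steady solution for every $\Omega$. So (b) says that the lifespan can tend to zero even for data which are well prepared to every polynomial order in $1/\Omega$.
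\item The condition $(\overline\Gamma^2)'>0$ is Rayleigh's criterion for stability. With $\Omega=0$, part (ii) shows that every Rayleigh-stable circular flow in $V$ has smooth perturbations of size $\epsilon$ which blow up within time $O(\log(1/\epsilon))$.
\item The proof needs the rim and the axial symmetry of the data. It does not decide the problem for containers with smooth boundary, and it does not show that the first singularity lies on the rim.
\end{itemize}
\end{remark}

\subsection*{Organization of the paper}
Section \ref{s2} collects notation. Section \ref{s3} explains the instability at the linear level, and Section \ref{s4} analyzes the ODE which governs it. The elliptic estimates are in Section \ref{s5}. Theorems \ref{A} and \ref{C} are proved in Section \ref{s6}, and Theorem \ref{B} and the corollary in Section \ref{s7}. Section \ref{s8} treats stratified fluids and states two questions.

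\section{Preliminaries}\label{s2}

An admissible domain is Lipschitz. Let $H$ be the orthogonal complement of $\nabla H^1(V)$ in $L^2(V;\R^3)$, and let $\mathbb P$ be the orthogonal projection onto $H$. Smooth, compactly supported, divergence-free fields are dense in $H$. The projection $\mathbb P$ commutes with rotations about the axis. We write $\nrm{\cdot}_{LL}$ for the supremum norm plus the best constant in the modulus of continuity $d\log(e+1/d)$.

\emph{Flows.} Let $w\in C([0,T];C^1(\overline V))\cap L^\infty(0,T;X)$. Along a rim, $w$ is tangent to both faces, hence to the rim. Its flow $\Phi_t$ is therefore a volume-preserving $C^1$ diffeomorphism of $\overline V$ which commutes with rotations about the axis. Put $I(t)=\int_0^t\nrm{\nabla w}_{L^\infty}$. For $s,s'\le t$, the map $\Phi_s\circ\Phi_{s'}^{-1}$ has Lipschitz constant at most $e^{CI(t)}$. Consequently, if $F(t)\circ\Phi_t=F(0)+\int_0^tG(s)\circ\Phi_s\,ds$, then
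\begin{equation}\label{transport}
\nrm{F(t)}_{C^\alpha}\le e^{CI(t)}\Big(\nrm{F(0)}_{C^\alpha}+\int_0^t\nrm{G(s)}_{C^\alpha}ds\Big).
\end{equation}
Gronwall's inequality, applied to $\p_tD\Phi=(\nabla w\circ\Phi)D\Phi$, gives
\begin{equation}\label{flow}
\nrm{D\Phi_t}_{C^\alpha}+\nrm{D(\Phi_t^{-1})}_{C^\alpha}\le C\quad\text{if }\int_0^t\nrm{w}_X\le1 .
\end{equation}

\emph{Axi-symmetric form.} Let $v=(u^z,u^r)$ be the meridional velocity and $\Gamma=\Omega r^2+ru^\theta$ the total angular momentum. We have
\[
\omega^r=-\p_zu^\theta,\qquad \omega^\theta=\p_zu^r-\p_ru^z,\qquad \omega^z=r^{-1}\p_r(ru^\theta).
\]
With $\frac{D}{Dt}=\p_t+v\cdot\nabla_{z,r}$, equation \eqref{EC} gives
\begin{equation}\label{axi}
\frac{D\Gamma}{Dt}=0,\qquad\frac{D}{Dt}\Big(\frac{\omega^\theta}r\Big)=\frac{\p_z(\Gamma^2)}{r^4}.
\end{equation}
In Section \ref{s6} we check that \eqref{axi} holds along every trajectory with $r>0$, including those on a rim. If $rv=\nabla^\perp\psi:=(-\p_r\psi,\p_z\psi)$, then
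\begin{equation}\label{L}
L\psi:=\p_z^2\psi+\p_r^2\psi-r^{-1}\p_r\psi=r\omega^\theta .
\end{equation}

\begin{lemma}\label{w}
For each rim $P$ there is $w\in X\cap C^\infty(\overline V)$ with $w^\theta\equiv0$ and $(\curl w)^\theta(P)\ne0$.
\end{lemma}
\begin{proof}
Take the stream function $\psi=\chi\ell_+\ell_-$, where $\chi$ is a cut-off supported near $P$ and equal to $1$ around $P$. It vanishes on $\p D$, and $L\psi(P)=-2\cos\vt$.
\end{proof}

\section{A heuristic account of the instability}\label{s3}

This section is not used in the proofs. Linearize \eqref{axi} at $u=0$, freeze $r=R$, and replace $D$ by its tangent sector at $P$. The stream function then solves
\[
\p_t^2\Delta\psi+4\Omega^2\p_z^2\psi=0
\]
and vanishes on both sides. In the sector $\ell_\pm$ are linear, and
\[
\Delta(\ell_+\ell_-)=-2\cos\vt,\qquad\p_z^2(\ell_+\ell_-)=-2n_+n_- .
\]
Hence $e^{\lambda t}\ell_+\ell_-$ is a solution exactly when $\lambda^2=-4\Omega^2n_+n_-/\cos\vt$. For an axial rim the roots are real: $\lambda=\pm\sigma\Omega$.

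This growth is compatible with conservation of energy, since a small flux of energy into the corner is enough to sustain it. Vorticity of size $1$ at $P$ should thus reach size $\Omega$ at time $\log\Omega/(\sigma\Omega)$, when nonlinear terms become important. We shall see that at $P$ these terms can be computed exactly and lead to blow-up within a further time $O(1/\Omega)$.

\section{Blow-up for the ODE}\label{s4}

The equation on the rim will be
\begin{equation}\label{ode}
s''=c_+e^{s}-c_-e^{-s},\qquad s(0)=0,\quad s'(0)=a_0 .
\end{equation}

\begin{lemma}\label{odelemma}
Let $c_\pm>0$, and define
\[
\mu=(4c_+c_-)^{1/4},\qquad \xi_0=a_0+\sqrt{2c_+}-\sqrt{2c_-},\qquad\eta_0=a_0-\sqrt{2c_+}+\sqrt{2c_-},
\]
and $M=\max\{\mu,2|\eta_0|\}$. If $\xi_0\ne0$ and \eqref{ode} has a $C^2$ solution on $[0,T)$, then
\[
T\le\frac1\mu\Big(8+\log_+\frac{M}{|\xi_0|}\Big).
\]
\end{lemma}

\begin{proof}
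Let $b_\pm=\sqrt{2c_\pm}\,e^{\pm s/2}$ and
\[
m=\tfrac12(b_++b_-),\qquad\xi=s'+b_+-b_-,\qquad\eta=s'-b_++b_- .
\]
Then $s''=m(b_+-b_-)$ and $(b_+-b_-)'=ms'$. It follows that
\[
\xi'=m\xi,\qquad\eta'=-m\eta .
\]
We have two lower bounds for $m$:
\[
m\ge\sqrt{b_+b_-}=\mu,\qquad m\ge\tfrac12|b_+-b_-|=\tfrac14|\xi-\eta| .
\]
By the first, $|\xi|\ge M$ for $t\ge t_1:=\mu^{-1}\log_+(M/|\xi_0|)$, and $|\eta|\le|\eta_0|\le M/2$ for all $t$. By the second, $|\xi|'\ge|\xi|^2/8$ for $t\ge t_1$. Hence $T\le t_1+8/M\le t_1+8/\mu$.
\end{proof}

\section{Elliptic Estimates}\label{s5}

We use two classical facts about smooth boundaries. In both, $0<\beta<1$.

\begin{enumerate}
\item[(E1)] Let $G$ be a domain in $\R^2$ or $\R^3$ which is smooth near a closed ball $B$, and let $b$ be a smooth vector field. Suppose $h\in H^1(G\cap B)$ solves $\Delta h+b\cdot\nabla h=g$ and vanishes on $\p G\cap B$. Then, on the part of $G$ in any smaller concentric ball,
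\[
\nrm h_{C^{2,\beta}}\le C(\nrm g_{C^\beta}+\nrm h_{L^2}),\qquad\nrm h_{L^\infty}+\nrm{\nabla h}_{LL}\le C(\nrm g_{L^\infty}+\nrm h_{L^2}).
\]
The constants are uniform when the radii are fixed and $\p G$ and $b$ are uniformly smooth. The first bound is Schauder's estimate \cite{GT}. The second follows from the fact that the constant in the $W^{2,q}$ estimate is $O(q)$ as $q\to\infty$ \cite{Y}.

\item[(E2)] Let $G\subset\R^3$ be smooth and bounded, and let $Y$ be $L^2$, $L^6$ or $C^\beta$. Suppose $w\in L^2(G)$ has $\dv w,\curl w\in Y$ and $w\cdot n=0$. Then
\[
\nrm w_Y+\nrm{\nabla w}_Y\le C(\nrm{\dv w}_Y+\nrm{\curl w}_Y+\nrm w_{L^2});
\]
see \cite{AS,BW}.
\end{enumerate}

\subsection{Estimates near a corner}

Estimates of the following type are known; see \cite{Az,EJB,EJA}. We include the short proof by barriers. Take $P$ as the origin of the meridian plane and write $D_\rho=D\cap\{|x|<\rho\}$.

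\begin{lemma}\label{corner}
Let $0<\beta\le\alpha$ and let $\rho_0$ be small. Suppose $\psi\in H^1(D_{\rho_0})$ solves $L\psi=g$ and vanishes on the two sides of the corner. Then, for some $\rho_1>0$ independent of $\psi$,
\begin{align}
\nrm\psi_{C^{2,\beta}(D_{\rho_1})}&\le C_\beta(\nrm g_{C^\beta}+\nrm\psi_{L^2}),\label{c1}\\
\nrm{\nabla\psi}_{LL(D_{\rho_1})}&\le C(\nrm g_{L^\infty}+\nrm\psi_{L^2}).\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Choose $\nu$ with $2+\alpha<\nu<\pi/\vt$, and let $\varphi$ be the angle measured from the bisector. For small $\rho$ we have $\cos\nu\varphi\ge c>0$ on $D_\rho$. For $2\le\gamma\le2+\alpha$, the function $h_\gamma=|x|^\gamma\cos\nu\varphi$ satisfies
\[
Lh_\gamma=(\gamma^2-\nu^2)|x|^{\gamma-2}\cos\nu\varphi+O(|x|^{\gamma-1})\le-c|x|^{\gamma-2}\quad\text{in }D_\rho ,
\]
after decreasing $\rho<\rho_0/2$ and $c$ if necessary.

To prove \eqref{c1}, let $N=\nrm g_{C^\beta}+\nrm\psi_{L^2}$ and
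\[
\tilde\psi=\psi+\frac{g(0)}{2\cos\vt}\,\ell_+\ell_- .
\]
Then $\tilde\psi$ vanishes on both sides. Its right-hand side $\tilde g=L\tilde\psi$ satisfies $\tilde g(0)=0$ and $\nrm{\tilde g}_{C^\beta}\le CN$. By (E1), $|\tilde\psi|\le CN$ on the arc $|x|=\rho$. Comparing $\pm\tilde\psi$ with $CNh_{2+\beta}$ by the weak maximum principle \cite[Theorem 8.1]{GT}, we obtain
\[
|\tilde\psi(x)|\le CN|x|^{2+\beta}\quad\text{in }D_\rho .
\]
For $0<\lambda\le\rho/4$, consider $\lambda^{-2-\beta}\tilde\psi(\lambda x)$ on $\lambda^{-1}D\cap\{\frac12<|x|<4\}$. It is bounded by $CN$. It solves an equation as in (E1) whose right-hand side is $\lambda^{-\beta}\tilde g(\lambda x)$, and this has $C^\beta$ norm at most $CN$. The two rescaled sides are uniformly smooth and uniformly separated in this annulus. Hence (E1) gives
\[
|\nabla^j\tilde\psi(x)|\le CN|x|^{2+\beta-j}\quad(j=0,1,2),\qquad[\nabla^2\tilde\psi]_{C^\beta(D\cap\{\lambda\le|x|\le2\lambda\})}\le CN .
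\]
Now let $|y|\le|x|<\rho_1:=\rho/4$. If $|y|\ge|x|/2$, the second bound controls $\nabla^2\tilde\psi(x)-\nabla^2\tilde\psi(y)$. Otherwise $|x-y|\ge|x|/2$, and the first bound does. This proves \eqref{c1}.

For \eqref{c2}, let $N=\nrm g_{L^\infty}+\nrm\psi_{L^2}$. Comparison with $h_2$ gives $|\psi|\le CN|x|^2$. Apply the second estimate of (E1) to $\lambda^{-2}\psi(\lambda x)$. It yields $|\nabla\psi(x)|\le CN|x|$ and
\[
|\nabla\psi(x)-\nabla\psi(y)|\le CN|x-y|\log\Big(e+\frac{\lambda}{|x-y|}\Big)\quad\text{for }\lambda\le|x|,|y|\le2\lambda .
\]
The same two cases finish the proof.
\end{proof}

\subsection{Estimates in the container}

\begin{proposition}\label{divcurl}
\emph{(i)} Let $0<\beta\le\alpha$. If $w\in H$ is axi-symmetric and $\curl w\in C^\beta(\overline V)$, then $w\in C^{1,\beta}(\overline V)$ and
\[
\nrm w_{C^{1,\beta}}\le C_\beta(\nrm{\curl w}_{C^\beta}+\nrm w_{L^2}).
\]
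\emph{(ii)} If $w\in X$ and $w^\theta\equiv0$, then $\nrm w_{LL}\le C\nrm{\curl w}_{L^\infty}$.
\end{proposition}

\begin{proof}
(i) Near a point of $\overline V$ off the rims, apply (E2) to $\chi w$, for a cut-off $\chi$, in a smooth subdomain which agrees with $V$ near the support of $\chi$. We have
\[
\dv(\chi w)=\nabla\chi\cdot w,\qquad\curl(\chi w)=\chi\curl w+\nabla\chi\times w .
\]
Successively smaller cut-offs give bounds in $H^1\subset L^6$, in $W^{1,6}\subset C^{1/2}$, in $C^{1,\min\{\beta,1/2\}}$, and finally in $C^{1,\beta}$.

Near a rim, the identities $\p_r(rw^\theta)=r(\curl w)^z$ and $\p_z(rw^\theta)=-r(\curl w)^r$ bound $w^\theta$ in $C^{1,\beta}$. Since $w\in H$, the field $r(w^z,w^r)$, extended by zero outside $D$, is divergence-free in a small disc around $P$. It therefore equals $\nabla^\perp\psi$, where $\psi\in H^1$ vanishes outside $D$ and $\nrm\psi_{H^1}\le C\nrm w_{L^2}$. Now use \eqref{L} and \eqref{c1}. Finitely many such neighborhoods cover $\overline V$.

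(ii) Since $D$ is simply connected, $r(w^z,w^r)=\nabla^\perp\psi$ in $D$, with $\psi=0$ on all of $\p D$. We have $|\nabla\psi|\le Cr\nrm w_{L^\infty}$, and hence $\psi=O(r^2)$ near the axis. So $A=-r^{-1}\psi\,e_\theta$ is a Lipschitz field on $V$ which vanishes on $\p V$ and satisfies $\dv A=0$ and $\curl A=w$. Thus $-\Delta A=\curl w$, and $\nrm A_{H^1}\le C\nrm{\curl w}_{L^2}$. Apply (E1) to the Cartesian components of $A$ away from the rims, and \eqref{c2} to $\psi$ near them.
\end{proof}

\section{Local well-posedness}\label{s6}

\begin{proof}[Proof of Theorem \ref{A}]
Let $W=\Omega e_z\times x$, which belongs to $X$, and let $U_0=u_0+W$.

\medskip
\emph{(i) Existence.} We use Weber's formula as a fixed point scheme, as in \cite{Co}. Let $K$ be the set of $w\in C([0,T];C^1(\overline V))$ such that $w(t)\in X$ and $\nrm{w(t)}_X\le M$ for all $t$, where $T=1/M$. It is closed and convex. For $w\in K$ with flow $\Phi_t$, define
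\[
m(t)=\big(D(\Phi_t^{-1})\big)^T\,U_0\circ\Phi_t^{-1},\qquad S[w](t)=\mathbb Pm(t)-W .
\]
The field $m(t)$ is the push-forward of $U_0$ as a one-form. Since $\Phi_t$ preserves volume,
\begin{equation}\label{cauchy}
\curl\mathbb Pm(t)=\curl m(t)=\big(D\Phi_t\,(\omega_0+2\Omega e_z)\big)\circ\Phi_t^{-1}
\end{equation}
in the sense of distributions. By \eqref{flow} and Proposition \ref{divcurl}(i), $S[w](t)\in X$ and
\[
\nrm{S[w](t)}_X\le C_1(\nrm{u_0}_X+\Omega).
\]
We take $M=1+C_1(\nrm{u_0}_X+\Omega)$.

The maps $\Phi_t$ and $D\Phi_t$ are Lipschitz in $t$. Together with \eqref{flow}, this gives $\nrm{m(t)-m(t')}_{L^\infty}\le C_M|t-t'|^\alpha$. If $w_j\to w$ in $K$, then the flows and their inverses converge in $C^1$, uniformly in $t$, so $m_j\to m$ uniformly. On bounded subsets of $X$, the $L^2$ and $C^1$ distances are uniformly equivalent, because $X$ embeds compactly in $C^1$. Therefore $S$ maps $K$ continuously into itself, and $S(K)$ is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem gives a fixed point $u$.

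To see that $u$ solves \eqref{EC}, let $\zeta\in C_c^\infty(V)$ be divergence-free. We have
\[
\int(u+W)\cdot\zeta=\int m\cdot\zeta=\int U_0\cdot(D\Phi_t)^{-1}\zeta\circ\Phi_t .
\]
Differentiating in time and using $u\cdot\nabla\zeta-\zeta\cdot\nabla u=\curl(\zeta\times u)$, we get
\[
\frac d{dt}\int u\cdot\zeta=\int m\cdot\curl(\zeta\times u)=\int\big(u\times(\omega+2\Omega e_z)\big)\cdot\zeta .
\]
Thus $\p_tu=\mathbb P\big(u\times(\omega+2\Omega e_z)\big)$, which is \eqref{EC}. Also $\p_tu$ and $\nabla p$ are continuous in time with values in $L^2$.

\medskip
\emph{(ii) Uniqueness.} The difference of two Lipschitz solutions satisfies
\[
\frac d{dt}\nrm{u-\tilde u}_{L^2}^2\le2\nrm{\nabla u}_{L^\infty}\nrm{u-\tilde u}_{L^2}^2 ,
\]
since the Coriolis term is orthogonal to $u-\tilde u$. No symmetry is used here. Similarly, $\nrm u_{L^2}$ is conserved. We let $T_\Omega$ be the maximal time of existence in the class of step (i).

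\medskip
\emph{(iii) Identities along trajectories.} By \eqref{cauchy}, at every point of $\overline V$,
\begin{equation}\label{vort}
\frac d{dt}(\omega\circ\Phi_t)=\big((\omega+2\Omega e_z)\cdot\nabla u\big)\circ\Phi_t .
\end{equation}
Along a trajectory with $r>0$ we have $\frac d{dt}e_\theta=-r^{-1}u^\theta e_r$. Taking the $\theta$-component of \eqref{vort} therefore gives
\[
\frac{D\omega^\theta}{Dt}=\frac{u^r\omega^\theta}r+2\Big(\Omega+\frac{u^\theta}r\Big)\p_zu^\theta ,
\]
which is the second equation of \eqref{axi}.

For the first equation, note that $m-\mathbb Pm$ is the gradient of an axi-symmetric function. Hence $\Gamma=m\cdot(e_z\times x)$. Since $\Phi_t$ commutes with rotations, $D\Phi_t(e_z\times x)=e_z\times\Phi_t(x)$, and so $\Gamma(t)=\Gamma_0\circ\Phi_t^{-1}$.

\medskip
\emph{(iv) Blow-up criterion.} Let $\delta=\nrm{u_0}_X$, $Y(t)=\nrm{u(t)}_X$, and $I(t)=\int_0^t\nrm{\nabla u}_{L^\infty}$. From \eqref{transport}, \eqref{vort}, Proposition \ref{divcurl}(i) and conservation of energy,
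\begin{equation}\label{apriori}
Y(t)\le Ce^{CI(t)}\Big(\delta+\int_0^t\big(\Omega+\nrm{\nabla u}_{L^\infty}\big)Y\,ds\Big).
\end{equation}
If $T_\Omega$ and $I(T_\Omega)$ were both finite, Gronwall's inequality would bound $Y$ on $[0,T_\Omega)$. Step (i) would then extend the solution, which is impossible.

\medskip
\emph{(v) Lower bound for the lifespan.} As long as $I(t)\le1$, \eqref{apriori} gives $Y(t)\le C_2\delta e^{C_2\Omega t}$, and hence
\[
I(t)\le\frac\delta\Omega\,e^{C_2\Omega t}.
\]
By continuity, $I(t)<1$ for $t<\min\{T_\Omega,(C_2\Omega)^{-1}\log(\Omega/\delta)\}$. Step (iv) now gives \eqref{lower}.
\end{proof}

\subsection{Global regularity without rotation}

\begin{proof}[Proof of Theorem \ref{C}]
We follow the classical argument of Ukhovskii and Yudovich \cite{UY}. Here $\Gamma_0\equiv0$, so $u^\theta\equiv0$ for all time. Write $\omega_0=q_0\,e_z\times x$. The function $q_0=\omega_0^\theta/r$ is Lipschitz: up to sign it is the component $e_r\cdot(e_\theta\cdot\nabla)\omega_0$ of the smooth tensor $\nabla\omega_0$, which may be evaluated on one meridian half-plane. By \eqref{cauchy},
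\[
\omega(t)=(q_0\circ\Phi_t^{-1})\,e_z\times x .
\]
Thus $\nrm{\omega(t)}_{L^\infty}$ is bounded uniformly in time, and so is $\nrm{u(t)}_{LL}$, by Proposition \ref{divcurl}(ii).

Suppose $T_0<\infty$. The log-Lipschitz bound implies that the maps $\Phi_t^{-1}$, $t<T_0$, are uniformly H\"older continuous with some exponent $\beta\in(0,\alpha]$. Then $\omega$ is bounded in $C^\beta$, and Proposition \ref{divcurl}(i) bounds $\nrm{\nabla u}_{L^\infty}$ on $[0,T_0)$. This contradicts Theorem \ref{A}.
\end{proof}

\section{Proof of Blow-Up}\label{s7}

\subsection{The equation on the rim}

\begin{proposition}\label{rim}
Let $u$ be the solution from Theorem \ref{A} and let $P=(Z,R)$ be a rim. Then
\[
s(t)=-\frac{\tan\vt}2\int_0^t\omega^\theta(t',P)\,dt'
\]
is a $C^2$ solution of \eqref{ode} on $[0,T_\Omega)$, with
\begin{equation}\label{coeff}
a_0=-\frac{\tan\vt}2\,\omega_0^\theta(P),\qquad c_\pm=-\frac{n_\pm\,\tau_\mp\cdot\nabla(\Gamma_0^2)(P)}{2R^3\cos\vt}.
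\end{equation}
\end{proposition}

\begin{proof}
The meridional velocity $v$ is tangent to both sides of the corner, so $v(t,P)=0$. Let $A(t)=\nabla v(t,P)$. Differentiating the tangency condition along each side shows that $\tau_+$ and $\tau_-$ are eigenvectors of $A$. Moreover $\operatorname{tr}A=-u^r(t,P)/R=0$. Hence
\[
A\tau_\pm=\pm a\,\tau_\pm
\]
for a continuous function $a(t)$. The antisymmetric part of $A$ is given by the vorticity:
\[
\omega^\theta(t,P)\det(\tau_-,\tau_+)=\tau_+\cdot A\tau_--\tau_-\cdot A\tau_+=-2a\cos\vt .
\]
So $\omega^\theta(t,P)=-2a\cot\vt$, that is, $a=s'$.

The flow of $v$ fixes $P$, and its differential at $P$ maps $\tau_\pm$ to $e^{\pm s}\tau_\pm$. Since $\Gamma$ is transported,
\[
\tau_\pm\cdot\nabla(\Gamma^2)(t,P)=e^{\mp s}\,\tau_\pm\cdot\nabla(\Gamma_0^2)(P).
\]
Comparing components, we also have
\begin{equation}\label{ez}
\sin\vt\;e_z=n_+\tau_--n_-\tau_+ .
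\end{equation}
The second equation of \eqref{axi}, along the constant trajectory $P$, now reads
\[
-2\cot\vt\;s''=\frac{\p_z(\Gamma^2)(t,P)}{R^3}=\frac{n_+e^{s}\,\tau_-\cdot\nabla(\Gamma_0^2)(P)-n_-e^{-s}\,\tau_+\cdot\nabla(\Gamma_0^2)(P)}{R^3\sin\vt}.
\]
This is \eqref{ode} with the coefficients \eqref{coeff}.
\end{proof}

The equation is exact and contains no information from the rest of the container. Any bound on its time of existence is therefore a bound on $T_\Omega$.

\subsection{The upper bounds on the lifespan}

\begin{proof}[Proof of Theorem \ref{B}]
(i) The lower bound follows from \eqref{lower}. For the upper bound let $\delta=\nrm{u_0}_X\le\Omega$. Since $\Gamma_0=\Omega r^2+ru_0^\theta$, we have $\nabla(\Gamma_0^2)(P)=4\Omega^2R^3e_r+O(\Omega\delta)$. By \eqref{sigma} and \eqref{coeff},
\begin{equation}\label{cpm}
c_\pm=\tfrac12\sigma^2\Omega^2+O(\Omega\delta).
\end{equation}
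So there is $c_0\in(0,1)$ such that, when $\delta<c_0\Omega$, both $c_\pm$ are positive and
\[
\sqrt{2c_\pm}=\sigma\Omega+O(\delta),\qquad\mu=\sigma\Omega+O(\delta),\qquad\eta_0=O(\delta),
\]
in the notation of Lemma \ref{odelemma}. By \eqref{coeff} and \eqref{ez},
\[
c_+-c_-=-\frac{\tan\vt}{2R^3}\,\p_z(\Gamma_0^2)(P)=\tan\vt\,\Big(\Omega+\frac{u_0^\theta(P)}R\Big)\omega_0^r(P).
\]
Therefore
\[
\xi_0=a_0+\frac{2(c_+-c_-)}{\sqrt{2c_+}+\sqrt{2c_-}}=-\frac{\tan\vt}{2\sigma}\big(\sigma\omega_0^\theta(P)-2\omega_0^r(P)\big)+O\Big(\frac{\delta^2}\Omega\Big).
\]
Under the hypothesis of (i), $\xi_0$ has a non-zero limit as $\Omega\to\infty$, and $M=\mu$ for large $\Omega$. Proposition \ref{rim} and Lemma \ref{odelemma} give
\[
T_\Omega(u_0)\le\frac1\mu\Big(8+\log\frac\mu{|\xi_0|}\Big)=\frac{\log\Omega+O(1)}{\sigma\Omega},
\]
where the $O(1)$ depends on $u_0$.

\medskip
(ii) Now $\nabla(\Gamma_0^2)(P)=R^3\kappa^2e_r$, so $c_+=c_-=\sigma^2\kappa^2/8$. Hence $\mu=\sigma\kappa/2$ and $\xi_0=\eta_0=a_0\ne0$. We get
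\[
\frac M{|\xi_0|}\le2+\frac\mu{|a_0|}=2+\frac{\sigma\kappa\cot\vt}{|\omega_0^\theta(P)|},
\]
and Lemma \ref{odelemma} gives the stated bound.

\medskip
(iii) On the ball $\{\nrm{u_0}_X<c_0\Omega\}$ we have $c_\pm>0$, and $\xi_0$ is a continuous function of $u_0$. By Lemma \ref{odelemma}, the data with $T_\Omega=\infty$ lie in the relatively closed set $\{\xi_0=0\}$. Let $w$ be the field of Lemma \ref{w}. Adding $\epsilon w$ to $u_0$ leaves $c_\pm$ unchanged and changes $a_0$ by a non-zero multiple of $\epsilon$. So each line parallel to $w$ meets $\{\xi_0=0\}$ at most once, and this set has empty interior.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $w$ from Lemma \ref{w}, and note that $(\curl w)^r=0$. Part (a) follows from Theorem \ref{C}, from Theorem \ref{B}(ii) with $f=0$ and $\kappa=2\Omega$, and from Theorem \ref{B}(i). In part (b) we have $\kappa=2\Omega+O(1)$. Theorem \ref{B}(ii) then bounds the lifespan by $C\Omega^{-1}\log(\Omega/\epsilon_\Omega)$ for large $\Omega$, with $C$ depending on $f$ and $w$. This tends to zero.
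\end{proof}

\section{Further Results}\label{s8}

Strong stratification has the same effect as fast rotation. Consider the $2D$ Boussinesq system
\[
\p_tv+v\cdot\nabla v+\nabla p=b\,e_2,\qquad\p_tb+v\cdot\nabla b=0,\qquad\dv v=0,\qquad v\cdot n=0,
\]
in a bounded, piecewise smooth planar domain $D$. Suppose $D$ has an acute corner $P$ as in Definition \ref{def}, whose tangent sector contains a horizontal direction in its interior. Define $\sigma$ by \eqref{sigma}, with $n_\pm=\tau_\pm\cdot e_2$.

\begin{proposition}
Let $(v,b)\in C([0,T);C^1(\overline D))$ be a solution with $b(0)=N^2x_2$, where $N>0$. If $\omega_0=\curl v(0)$ does not vanish at $P$, then
\[
T\le\frac2{\sigma N}\Big[8+\log\Big(2+\frac{\sigma N\cot\vt}{|\omega_0(P)|}\Big)\Big].
\]
\end{proposition}

\begin{proof}
The continuous function $\omega=\curl v$ solves $\p_t\omega+v\cdot\nabla\omega=\p_1b$ in the sense of distributions. Since $v$ is $C^1$, the integrated form of this equation holds along interior trajectories, and by continuity along the constant trajectory $P$. The proof of Proposition \ref{rim} applies with $(x_1,x_2)$ in place of $(z,r)$ and $b$ in place of $R^{-3}\Gamma^2$. It gives \eqref{ode} with $c_\pm=\sigma^2N^2/8$. We conclude as in Theorem \ref{B}(ii).
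\end{proof}

We end with two questions. The first is whether $\Omega T_\Omega(u_0)/\log\Omega$ has a limit in Theorem \ref{B}(i). Our two constants differ, and waves converging on the rim might break before the solution of \eqref{ode} does. The second is whether $T_\Omega(u_0)$ can tend to zero in a container with smooth boundary. The lower bound \eqref{lower} covers smooth admissible containers, but in them the strain at a boundary point is not determined by the vorticity there, and a different mechanism would be needed.

\end{document}
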